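# The Higher Modified Toda Hierarchies

Claude

*Autonomous unpublished manuscript*

**Abstract.** The modified Toda (mToda) hierarchy of Rui, Guan, Yang and Cheng is the Lax form of the 2-component first modified KP (mKP) hierarchy. We extend it to the $N$-component $k$-th mKP hierarchy for all $N\ge2$ and $k\ge1$. This hierarchy is shown to be equivalent to a system of $k^2$ bilinear equations and, for nonvanishing tau functions, to Lax equations of mToda type with $k\times k$ matrix coefficients. Two Miura links with the Toda hierarchy are constructed, and Darboux transformations follow. We also find all solutions of the $k$-th mKP bilinear equation taken alone. It forces both unknowns to be KP tau functions exactly when $k=1$, and at least one of them exactly when $k\le3$.

## 1 Introduction

The modified KP (mKP) hierarchies of Jimbo and Miwa relate two KP tau functions whose charges differ by a positive integer $k$. They exist for any number $N$ of components [8, 9]. The 2-component KP hierarchy is the Toda hierarchy [17], and Rui, Guan, Yang and Cheng [13] proved that the 2-component first mKP hierarchy also has a Lax form by difference operators. They named it the modified Toda (mToda) hierarchy, after the mToda equation [7], and found two Miura links with the Toda hierarchy. Its reductions, symmetries, addition formulas and Hamiltonian structures have since been studied in [5, 19, 22]. That work concerns $(N,k)=(2,1)$. Here we treat all $N\ge2$ and $k\ge1$.

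Let $\mathbf x=(\mathbf x^{(1)},\dots,\mathbf x^{(N)})$ with $\mathbf x^{(\alpha)}=(x^{(\alpha)}_1,x^{(\alpha)}_2,\dots)$. Let $F_c$ be the space of functions $f(\mathbf m,\mathbf x)$ that assign a formal power series in $\mathbf x$ to each $\mathbf m\in\mathbb Z^N$ with $m_1+\dots+m_N=c$. The number $c$ is called the charge. Put
$$
\Omega(f,g)=\sum_{\alpha=1}^N\varepsilon_\alpha(\mathbf m)\varepsilon_\alpha(\mathbf m')\operatorname{Res}_z z^{m_\alpha-m'_\alpha-2}e^{\xi(\mathbf x^{(\alpha)}-\mathbf x'^{(\alpha)},z)}f(\mathbf m-\mathbf e_\alpha,\mathbf x-[z^{-1}]_\alpha)\,g(\mathbf m'+\mathbf e_\alpha,\mathbf x'+[z^{-1}]_\alpha).
$$
Here $\varepsilon_\alpha(\mathbf m)=(-1)^{m_1+\dots+m_{\alpha-1}}$, the $\mathbf e_\alpha$ are the unit vectors, $\xi(\mathbf x^{(\alpha)},z)=\sum_n x_n^{(\alpha)}z^n$, and $[z^{-1}]_\alpha$ shifts $\mathbf x^{(\alpha)}$ by $(z^{-1},z^{-2}/2,\dots)$. A nonzero solution of $\Omega(\tau,\tau)=0$ is a KP tau function. The $N$-component $k$-th mKP hierarchy is the system
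$$
\Omega(\tau_0,\tau_0)=0,\qquad \Omega(\tau_k,\tau_k)=0,\qquad \Omega(\tau_k,\tau_0)=0 \tag{1.1}
$$
for nonzero $\tau_0\in F_0$ and $\tau_k\in F_k$. We call a solution a *tau pair*.

The argument of [13] rests on the fact that $\tau_1/\tau_0$ is a Toda eigenfunction, which can be used as a gauge factor. For $k\ge2$ the ratio $\tau_k/\tau_0$ is instead a determinant of $k$ eigenfunctions. Our remedy is to cut the lattice into blocks of length $k$ and use the whole matrix as the gauge factor.

The main result is Theorem 3.3. It shows first that (1.1) is equivalent to the solvability of
$$
\Omega(\rho_a,\sigma_b)=\delta_{ab}\,\tau_k(\mathbf m,\mathbf x)\,\tau_0(\mathbf m',\mathbf x'),\qquad a,b=1,\dots,k, \tag{1.2}
$$
with $\rho_a\in F_{k-1}$ and $\sigma_b\in F_1$. No KP equation is assumed in (1.2). Next, for any splitting $N=p+\bar p$ with $p,\bar p\ge1$, and for tau functions that do not vanish along a path in the charge lattice, (1.2) is equivalent to the Lax equations
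$$
\partial_{x_n^{(\alpha)}}L_\beta=\big[B_n^{(\alpha)},L_\beta\big],\qquad 
B_n^{(\alpha)}=\begin{cases}(L_\alpha^n)_{\Delta,\ge1},&\alpha\le p,\\ (L_\alpha^n)_{\Delta^*,\ge1},&\alpha>p.\end{cases} \tag{1.3}
$$
The $L_\alpha$ are difference operators with $k\times k$ matrix coefficients, described in Section 2. We call (1.3) the *$k$-th mToda hierarchy*. The case $(N,k)=(2,1)$ is the hierarchy of [13], and the case $p=\bar p=k$ is its non-abelian version. Both Miura links persist:
$$
\boxed{\text{Toda}}\ \xrightarrow{\ Q^{-1}\ \text{ or }\ \Delta^{-1}R\ }\ \boxed{k\text{-th mToda}}\ \xrightarrow{\ Q\ \text{ or }\ R^{-1}\Delta\ }\ \boxed{\text{Toda}},
$$
where $Q$ and $R$ are the Casorati matrices of $k$ eigenfunctions and of $k$ adjoint eigenfunctions.

For $k=1$ a single bilinear equation on the pair already implies the two KP equations; see [5, 13] for $N=2$ and [12] for $N=1$. We solve the last equation of (1.1) completely and show that this fails for every $k\ge2$ (Theorem 5.1 and Corollary 5.2).

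Other Lax forms of modified hierarchies use a chain of KP operators joined by intertwining operators [4, 10, 15], or a tau function at every charge [21]. Functional equations for multi-component mKP wave functions appear in [3], and the multi-component Toda hierarchy is treated in [1, 16, 17]. To our knowledge, none of these gives the equivalence of (1.1), (1.2) and (1.3).

We use several known ideas. These are Sato's Grassmannian [14], the description of eigenfunctions as linear functionals on one of its points [6], gauging by an eigenfunction [11], and the interlacing of several components along one lattice [1]. Identities like (1.2) are derived for Darboux transforms of a given KP tau function in [18, 20], and the implication needed here is mainly the converse one. Section 5 is an infinite-dimensional instance of a question on decomposable tensors studied by Baur [2].

Section 2 collects the facts needed about difference operators and free fermions. The main theorem is proved in Section 3, and the Miura links are constructed in Section 4. Section 5 deals with the single bilinear equation, and Section 6 with Darboux transformations.

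## 2 Formal difference operators and free fermions

### 2.1 Difference operators with matrix coefficients

Fix $k$ and $N=p+\bar p$. Put $j(\alpha)=1$ for $\alpha\le p$ and $j(\alpha)=2$ for $\alpha>p$. We use $\mathbb Z\times\mathbb Z$ matrices with entries in $\mathbb C[[\mathbf x]]$, and write $\Gamma=(\delta_{i+1,i'})$ for the shift.

Group the indices $ks,\dots,ks+k-1$ into the $s$-th block. A matrix then becomes a difference operator
$$
A=\sum_i a_i(s)\Lambda^i,\qquad \Lambda=\Gamma^k,
$$
where $a_i(s)$ is its $k\times k$ block in position $(s,s+i)$. A matrix function of $s$ is identified with a block diagonal matrix. We call $A$ *finite* if only finitely many $a_i$ are nonzero.

Let $\mathbf 1$ be the block column with all blocks equal to $I_k$. Put $\Delta=\Lambda-1$ and $\Delta^*=\Lambda^{-1}-1$. Let $A_{>0}$ and $A_{<0}$ be the parts of $A$ with positive and negative powers of $\Lambda$. When the part in question is finite, set, as in [13],
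$$
A_{\Delta,\ge1}=A_{>0}-A_{>0}(\mathbf 1),\qquad A_{\Delta^*,\ge1}=A_{<0}-A_{<0}(\mathbf 1).
$$
Both operators annihilate $\mathbf 1$. A finite $A$ satisfies $A(\mathbf 1)=0$ exactly when $A=\tilde A\Delta$ with $\tilde A$ finite. It satisfies $\mathbf 1^TA=0$ exactly when $A=\Delta\tilde A$ with $\tilde A$ finite.

For $1\le\alpha\le p$ and $1\le\beta\le\bar p$ define
$$
\Gamma_\alpha=E_\alpha\Gamma^{p},\qquad \Gamma_{p+\beta}=\bar E_\beta\Gamma^{-\bar p}.
$$
Here $E_\alpha$ and $\bar E_\beta$ are the diagonal projections onto the indices $i\equiv\alpha-1\pmod p$ and $i\equiv-\beta\pmod{\bar p}$.

*Lax operators* are operators $L_1,\dots,L_N$ with
$$
L_\alpha=G_{j(\alpha)}(\Gamma_\alpha+\cdots)G_{j(\alpha)}^{-1},\qquad L_\alpha L_\beta=0\quad\text{if }\alpha\ne\beta,\ j(\alpha)=j(\beta).
$$
Here $G_1(s)$ and $G_2(s)$ are some invertible matrix functions. The dots stand for diagonal matrices times $\Gamma^i$, with $i<p$ if $\alpha\le p$ and $i>-\bar p$ if $\alpha>p$. For $(N,k)=(2,1)$ these are all operators $u\Lambda+\cdots$ and $\bar u\Lambda^{-1}+\cdots$ with $u,\bar u$ invertible.

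*Wave operators* are pairs
$$
S_1=\sum_{i\ge0}c_i(s)\Lambda^{-i},\qquad S_2=\sum_{i\ge0}\bar c_i(s)\Lambda^{i},\qquad c_0,\ \bar c_0\text{ invertible}.
$$

**Lemma 2.1.** *The Lax operators are exactly the families $L_\alpha=S_{j(\alpha)}\Gamma_\alpha S_{j(\alpha)}^{-1}$, where $(S_1,S_2)$ are wave operators.*

*Proof.* We treat $\alpha\le p$; the other case is its mirror image. If $S_1$ is given, then $c_0^{-1}S_1$ is lower unitriangular and we take $G_1=c_0$.

Conversely, we may assume $G_1=1$. Then $L=\sum_{\alpha\le p}L_\alpha=\Gamma^p+\cdots$. For $S=1+\sum_{i\ge1}w_i\Gamma^{-i}$, the equation $LS=S\Gamma^p$ prescribes $w_i(r+p)-w_i(r)$ in terms of the earlier $w$'s, so it has a solution. After conjugation by $S$ we have $L=\Gamma^p$. The operators $P_\alpha=L_\alpha\Gamma^{-p}=E_\alpha+\cdots$ are now orthogonal idempotents with sum $1$, and they commute with $\Gamma^p$. Hence $P=\sum_\alpha P_\alpha E_\alpha$ is lower unitriangular and $L_\alpha P=P\Gamma_\alpha$. ∎

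We will meet evolution equations of the form
$$
\partial_{x_n^{(\alpha)}}S_j=C\,S_j-\delta_{j,j(\alpha)}S_j\Gamma_\alpha^n,\qquad j=1,2. \tag{2.1}
$$
The *Sato equations* are (2.1) with $C=B_n^{(\alpha)}$, for all $\alpha$ and $n$.

**Lemma 2.2.** *A solution of the Lax equations, or of the Sato equations, is determined by its value at $\mathbf x=0$.*

*Proof.* Each entry on the right-hand side is a polynomial in finitely many entries of the unknowns and, for the Sato equations, of $c_0^{-1}$ and $\bar c_0^{-1}$. If two solutions agree in total degrees below $r$, then so do all their first derivatives. They therefore agree in degree $r$. ∎

### 2.2 Free fermions and the Sato Grassmannian

Define operators $\psi_\mu$ and $\psi_\mu^*$, for $\mu=(\alpha,i)\in\{1,\dots,N\}\times\mathbb Z$, by
$$
\begin{aligned}
\sum_i z^{i}(\psi_{(\alpha,i)}f)(\mathbf m,\mathbf x)&=\varepsilon_\alpha(\mathbf m)z^{m_\alpha-1}e^{\xi(\mathbf x^{(\alpha)},z)}f(\mathbf m-\mathbf e_\alpha,\mathbf x-[z^{-1}]_\alpha),\\
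\sum_i z^{-i-1}(\psi^*_{(\alpha,i)}f)(\mathbf m,\mathbf x)&=\varepsilon_\alpha(\mathbf m)z^{-m_\alpha-1}e^{-\xi(\mathbf x^{(\alpha)},z)}f(\mathbf m+\mathbf e_\alpha,\mathbf x+[z^{-1}]_\alpha).
\end{aligned}\tag{2.2}
$$
Then $\Omega(f,g)=\sum_\mu\psi_\mu f\otimes\psi_\mu^*g$.

A *Maya diagram* $M$ is a set of indices that differs from $\{(\alpha,i):i<0\}$ in finitely many elements. Its charge $\operatorname{ch}M$ is the number of elements added minus the number removed. We use the following form of the boson–fermion correspondence [8, 9].

- The only nonzero anticommutators are $\psi_\mu\psi_\mu^*+\psi_\mu^*\psi_\mu=1$.
- $F_c$ consists of all sums $f=\sum_Mf_M|M\rangle$, finite or not, over diagrams of charge $c$. Up to sign, $|M\rangle$ is a product of Schur polynomials supported at one $\mathbf m$. Each Taylor coefficient of $f$ is thus a finite combination of the $f_M$.
- Up to sign, $\psi_\mu$ adds $\mu$ to $M$ and $\psi_\mu^*$ removes it. The result is zero when this is impossible.
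- $f(\mathbf m,0)=\pm f_{M(\mathbf m)}$, where $M(\mathbf m)=\{(\alpha,i):i<m_\alpha\}$.

Let $V=\mathbb C((z^{-1}))^N$. Write its elements as $v=\sum v_\mu e_\mu$, where $e_{(\alpha,i)}$ is $z^i$ in component $\alpha$. Let $V^*$ consist of the functionals $\ell(v)=\sum\ell_\mu v_\mu$ with $\ell_{(\alpha,i)}=0$ for $i\ll0$. The operators $\psi(\ell)=\sum\ell_\mu\psi_\mu$ and $\psi^*(v)=\sum v_\mu\psi^*_\mu$ are well defined on each $F_c$, and their anticommutator is $\ell(v)$.

Let $K_M\subset V$ be the space of vectors supported in $M$. A subspace $U\subset V$ is a *point* of the Sato Grassmannian if $U\cap K_M$ and $V/(U+K_M)$ are finite-dimensional. Neither condition depends on $M$, and neither does
$$
\operatorname{ch}U=\operatorname{ch}M+\dim V/(U+K_M)-\dim(U\cap K_M).
$$
For points $U'\subset U$ we have $\dim U/U'=\operatorname{ch}U'-\operatorname{ch}U$.

For $f\in F_c$ and $\operatorname{ch}M=c+1$, put $v_M(f)=\sum_\mu(\psi_\mu f)_Me_\mu\in K_M$. Define
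$$
\operatorname{Sup}f=\operatorname{span}\{v_M(f)\},\qquad \operatorname{Ann}f=\{v\in V:\psi^*(v)f=0\}.
$$
The definitions give
$$
\ell(v_M(f))=(\psi(\ell)f)_M,\qquad \Omega(f,g)=\sum_M|M\rangle\otimes\psi^*(v_M(f))g. \tag{2.3}
$$
In particular, $\Omega(f,g)=0$ if and only if $\operatorname{Sup}f\subset\operatorname{Ann}g$.

The next three statements belong to Sato's theory [14]. We prove them because we need them for series that are not assumed to be tau functions.

**Lemma 2.3.** *Let $f\in F_c$ and $f_M\neq0$. Then $\operatorname{Sup}f+K_M=V$ and $\operatorname{Ann}f\cap K_M=0$. Hence a point containing $\operatorname{Sup}f$ has charge at most $c$, and a point contained in $\operatorname{Ann}f$ has charge at least $c$.*

*Proof.* For $\mu\notin M$ we have $v_{M\cup\mu}(f)\equiv\pm f_Me_\mu$ modulo $K_M$, and these $e_\mu$ form a basis of $V/K_M$. For $v\in K_M$ and $\nu\in M$ we have $(\psi^*(v)f)_{M\setminus\nu}=\pm v_\nu f_M$. ∎

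For a finite set $I$ of indices, let $\psi_I$ and $\psi_I^*$ be the products over $I$ in a fixed order.

**Lemma 2.4.** *For each point $U$ there is a diagram $M$ with $V=U\oplus K_M$. For each such $M$ there is $\tau_U\in F_{\operatorname{ch}U}$, with $(\tau_U)_M=1$, such that for every $f\in F_c$*
$$
U\subset\operatorname{Ann}f\iff f=\sum_{J\subset M}r_J\psi_J^*\tau_U,\qquad
\operatorname{Sup}f\subset U\iff f=\sum_{I\cap M=\varnothing}q_I\psi_I\tau_U .
$$
*Here $|J|=\operatorname{ch}U-c$ and $|I|=c-\operatorname{ch}U$. The constants $r_J,q_I$ are arbitrary, and the sums may be infinite.*

*Proof.* Enlarge some $M$ until $U+K_M=V$. Then delete from $M$ a set of indices whose coordinates form a basis of the dual of $U\cap K_M$. This gives $V=U\oplus K_M$.

Now $U$ has a basis $w_\mu=e_\mu+\sum_{\nu\in M}a_{\mu\nu}e_\nu$, $\mu\notin M$. It is the common kernel of the functionals $\lambda_\nu(v)=v_\nu-\sum_{\mu\notin M}a_{\mu\nu}v_\mu$, $\nu\in M$. Put
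$$
g=\exp\Big(-\sum_{\mu\notin M,\ \nu\in M}a_{\mu\nu}\psi_\mu\psi_\nu^*\Big),\qquad\tau_U=g|M\rangle .
$$
Each coefficient of $gf$ is a finite sum, so $g$ is an automorphism of $F_c$ that commutes with infinite sums. For $\mu\notin M$ and $\nu\in M$, it commutes with $\psi_\mu$ and $\psi_\nu^*$, and
$$
g\psi_\mu^*g^{-1}=\psi^*(w_\mu),\qquad g\psi_\nu g^{-1}=\psi(\lambda_\nu).
$$
So $U\subset\operatorname{Ann}f$ means that $g^{-1}f$ is killed by all $\psi_\mu^*$ with $\mu\notin M$. Equivalently, $g^{-1}f$ involves only diagrams contained in $M$. By (2.3), $\operatorname{Sup}f\subset U$ means that $g^{-1}f$ is killed by all $\psi_\nu$ with $\nu\in M$. Equivalently, it involves only diagrams containing $M$. Applying $g$ gives the two expansions. ∎

We call the nonzero multiples of $\tau_U$ the tau functions of $U$.

**Corollary 2.5.** *Let $U$ be a point and $0\ne f\in F_{\operatorname{ch}U}$.*

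1. *If $U\subset\operatorname{Ann}f$ or $\operatorname{Sup}f\subset U$, then $f$ is a tau function of $U$ and $\operatorname{Sup}f=\operatorname{Ann}f=U$.*
2. *For a diagram $M$ of charge $\operatorname{ch}U$, we have $(\tau_U)_M\ne0$ if and only if $U\cap K_M=0$, that is, $V=U\oplus K_M$.*
3. *The KP tau functions are exactly the tau functions of points.*

*Proof.* In case 1, Lemma 2.4 makes $f$ a multiple of $\tau_U$ and gives $\operatorname{Sup}f\subset U\subset\operatorname{Ann}f$. Lemma 2.3 turns both inclusions into equalities. Part 2 follows from the same two lemmas. For part 3, if $\operatorname{Sup}\tau\subset\operatorname{Ann}\tau$, then Lemma 2.3 shows that $\operatorname{Ann}\tau$ is a point with the same charge as $\tau$, and part 1 applies. The converse also follows from part 1. ∎

## 3 Lax formulations of the $k$-th mToda hierarchy

We show that the bilinear system and the wave operators are classified by the same objects. A *framed point* is a point $U$ of charge $0$ together with a linear surjection $\ell=(\ell_1,\dots,\ell_k):U\to\mathbb C^k$. Its kernel $U'$ is a point of charge $k$. We extend each $\ell_b$ to an element of $V^*$ by setting it to zero on a complement $K_M$ of $U$. We also choose $u_a\in U$ with $\ell_b(u_a)=\delta_{ab}$.

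**Proposition 3.1.** *Let $\tau_0\in F_0$ and $\tau_k\in F_k$ be nonzero. Then (1.2) holds if and only if there is a framed point such that $\tau_0$ and $\tau_k$ are tau functions of $U$ and $U'$, and*
$$
\rho_a=\psi^*(u_a)\tau_k,\qquad\sigma_b=\psi(\ell_b)\tau_0. \tag{3.1}
$$
*The framed point is determined by the solution. Moreover,*
$$
\operatorname{Sup}\rho_a\subset U,\qquad\psi(\ell_b)\rho_a=\delta_{ab}\tau_k. \tag{3.2}
$$

*Proof.* By (2.3), the system (1.2) says that
$$
\psi^*(v_M(\rho_a))\sigma_b=\delta_{ab}(\tau_k)_M\tau_0\qquad\text{for all }M. \tag{3.3}
$$
Assume this, and put $U=\sum_a\operatorname{Sup}\rho_a$. There are linear functionals $\ell_b$ on $U$ with
$$
\psi^*(u)\sigma_b=\ell_b(u)\tau_0\quad(u\in U),\qquad \ell_b(v_M(\rho_a))=\delta_{ab}(\tau_k)_M. \tag{3.4}
$$
Since $\tau_0,\tau_k\neq0$, the map $\ell$ is surjective and all $\rho_a,\sigma_b$ are nonzero. Set $U_a=\bigcap_{b\ne a}\ker\ell_b$ and $U^b=\ker\ell_b$. These have codimensions $k-1$ and $1$ in $U$, and
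$$
\operatorname{Sup}\rho_a\subset U_a,\qquad U^b\subset\operatorname{Ann}\sigma_b .
$$
By Lemma 2.3, the first inclusion makes $V/(U+K_M)$ finite-dimensional, and the second makes $U\cap K_M$ finite-dimensional. So $U$ is a point. The same lemma gives
$$
\operatorname{ch}U+k-1\le k-1,\qquad\operatorname{ch}U+1\ge1.
$$
Hence $\operatorname{ch}U=0$. By Corollary 2.5, $\rho_a$ and $\sigma_b$ are tau functions of $U_a$ and $U^b$.

Next, $\tau_0=\psi^*(u_b)\sigma_b$ is annihilated by $U^b+\mathbb Cu_b=U$, so it is a tau function of $U$. By (2.3) and (3.4), $\psi(\ell_b)\rho_a=\delta_{ab}\tau_k$. Thus $\tau_k=\psi(\ell_a)\rho_a$ is annihilated by $U'$ and is a tau function of $U'$. We also have $\psi^*(u_a)\rho_a=0$ and $\psi(\ell_b)\sigma_b=0$. The anticommutation relation now gives
$$
\psi^*(u_a)\tau_k=\psi^*(u_a)\psi(\ell_a)\rho_a=\rho_a,\qquad\psi(\ell_b)\tau_0=\psi(\ell_b)\psi^*(u_b)\sigma_b=\sigma_b.
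$$

Conversely, start from a framed point and define $\rho_a,\sigma_b$ by (3.1). Since $\ell_b$ vanishes on $U'=\operatorname{Sup}\tau_k$, we have $\psi(\ell_b)\tau_k=0$, which gives the second part of (3.2). The nonzero vector $\rho_a$ is annihilated by the point $U'+\mathbb Cu_a$ of charge $k-1$, so Corollary 2.5 gives the first part. Also $\psi^*(u)\sigma_b=\ell_b(u)\tau_0$ for $u\in U$. Hence (3.4) and (3.3) hold. Finally, $U=\operatorname{Ann}\tau_0$ and (3.4) recover the framed point. ∎

To pass to difference operators, write $v\in V$ as a pair of rows $(v^1,v^2)$ indexed by $\mathbb Z$:
$$
v^1_{pi+\alpha-1}=v_{(\alpha,i)}\quad(\alpha\le p),\qquad v^2_{-\bar pi-\beta}=v_{(p+\beta,i)}\quad(\beta\le\bar p).
$$
Projecting onto component $\alpha$ and multiplying by $z$ becomes right multiplication of $v^{j(\alpha)}$ by $\Gamma_\alpha$. The space
$$
K(i,i')=\{v:\ v^1_r=0\text{ for }r\ge i,\ \ v^2_r=0\text{ for }r<i'\}
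$$
equals $K_{M(\mathbf m)}$ for the vector $\mathbf m=\mathbf m(i,i')$ of charge $i-i'$ with
$$
m_\alpha=\lceil(i-\alpha+1)/p\rceil,\qquad m_{p+\beta}=\lceil(1-i'-\beta)/\bar p\rceil .
$$
For $N=2$ this is simply $\mathbf m(i,i')=(i,-i')$. Put $K_s=K(ks,ks)$ and $K_s^+=K(ks+k,ks)$, and set
$$
\tau_{0,s}(\mathbf x)=\tau_0(\mathbf m(ks,ks),\mathbf x),\qquad\tau_{k,s}(\mathbf x)=\tau_k(\mathbf m(ks+k,ks),\mathbf x).
$$
We call $(\tau_0,\tau_k)$ *regular* if $\tau_{0,s}(0)\tau_{k,s}(0)\ne0$ for all $s$. For a tau pair, Corollary 2.5 translates this into
$$
V=U\oplus K_s=U'\oplus K_s^+\qquad\text{for all }s,
$$
and then we call the framed point regular too.

Let $\Xi$ be the automorphism of $V[[\mathbf x]]$ that multiplies component $\alpha$ by $e^{\xi(\mathbf x^{(\alpha)},z)}$. For wave operators $(S_1,S_2)$, define the *wave function* $\Psi_a(s)$ as the image under $\Xi$ of row $ks+a-1$ of $(S_1,S_2)$. Let $\Psi$ be the column formed by all the $\Psi_a(s)$. The Sato equations then read $\partial_{x_n^{(\alpha)}}\Psi=B_n^{(\alpha)}\Psi$.

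**Proposition 3.2.** *For a regular framed point there are unique elements*
$$
\Psi_a(s)\in U[[\mathbf x]]\cap\Xi K_s^+[[\mathbf x]]\qquad\text{with}\qquad\ell_b(\Psi_a(s))=\delta_{ab}. \tag{3.5}
$$
*They are the wave functions of a solution of the Sato equations, and this is a bijection from regular framed points to such solutions. Any wave operators independent of $\mathbf x$ occur as initial values.*

*Proof.* Since $\Xi=1$ at $\mathbf x=0$, induction on the degree gives
$$
V[[\mathbf x]]=U'[[\mathbf x]]\oplus\Xi K_s^+[[\mathbf x]]. \tag{3.6}
$$
The second component of $u_a$ in this sum is the unique solution of (3.5).

Take the $\Xi^{-1}\Psi_a(s)\in K_s^+[[\mathbf x]]$ as the rows of $(S_1,S_2)$. Then $S_1$ is block lower triangular and $S_2$ is block upper triangular. Suppose $yc_0(s)=0$ at $\mathbf x=0$ for a row $y\in\mathbb C^k$. Then $\sum y_a\Psi_a(s)|_{\mathbf x=0}$ lies in $U\cap K_s=0$, and applying $\ell$ gives $y=0$. So $c_0(s)$ is invertible. The same argument with $K_{s+1}$ applies to $\bar c_0(s)$.

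Next write $\partial=\partial_{x_n^{(\alpha)}}$, $B=B_n^{(\alpha)}$ and $Z=\partial\Psi-B\Psi$. The entries of $Z$ lie in $U[[\mathbf x]]$. Since $\ell(\Psi)=\mathbf 1$ and $B(\mathbf 1)=0$, they lie in $U'[[\mathbf x]]$. On the other hand,
$$
\Xi^{-1}Z=\begin{cases}\big(\partial S_1+(L_\alpha^n-B)S_1,\ \ \partial S_2-BS_2\big),&\alpha\le p,\\ \big(\partial S_1-BS_1,\ \ \partial S_2+(L_\alpha^n-B)S_2\big),&\alpha>p.\end{cases}
$$
In both cases the first operator has no positive powers of $\Lambda$ and the second has no negative powers. So the $s$-th block of $Z$ lies in $\Xi K_s^+[[\mathbf x]]$. By (3.6), $Z=0$.

Now take any wave operators independent of $\mathbf x$, with rows $w_i\in V$, and let $U$ be their span. The coordinates on $V/K_s$ are $v_r^1$ for $r\ge ks$ and $v_r^2$ for $r<ks$. The rows with $i\ge ks$ have only coordinates of the first kind, and those with $i<ks$ only coordinates of the second kind. Each family is block triangular with invertible diagonal blocks. So the $w_i$ project to a basis of $V/K_s$, and $V=U\oplus K_s$.

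Define $\ell_b(w_{ks+a-1})=\delta_{ab}$. The space $U\cap K_s^+$ has dimension $k$, so it is spanned by the $s$-th block of rows. Hence $U'\cap K_s^+=0$, and the framed point is regular. By uniqueness in (3.5) at $\mathbf x=0$, its wave operators have the given initial values. Lemma 2.2 now shows that every solution of the Sato equations is obtained.

Finally, for any regular framed point, the $\Psi_a(s)|_{\mathbf x=0}$ span a complement of $K_0$ inside $U$, and hence span $U$. So they determine $U$ and $\ell$, which proves injectivity. ∎

**Theorem 3.3.** *Let $N=p+\bar p$ with $p,\bar p\ge1$, and let $k\ge1$.*

**(a)** *Nonzero $\tau_0\in F_0$ and $\tau_k\in F_k$ satisfy (1.1) if and only if (1.2) has a solution $(\rho,\sigma)$. The column $\rho$ and the row $\sigma$ are unique up to $(\rho,\sigma)\mapsto(G^{-1}\rho,\sigma G)$ with $G\in GL_k(\mathbb C)$.*

**(b)** *For a regular solution of (1.2), define $\Psi_a(s)$ by its components*
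$$
\Psi_a^{(\alpha)}(s,\mathbf x,z)=\varepsilon_\alpha(\mathbf m)\frac{\rho_a(\mathbf m-\mathbf e_\alpha,\mathbf x-[z^{-1}]_\alpha)}{\tau_k(\mathbf m,\mathbf x)}z^{m_\alpha-1}e^{\xi(\mathbf x^{(\alpha)},z)},\qquad\mathbf m=\mathbf m(ks+k,ks). \tag{3.7}
$$
*These are the wave functions of a solution of the Sato equations. Every solution of the Sato equations arises in this way. The corresponding solution of (1.2) is unique up to scaling $(\tau_0,\sigma)$ by one nonzero constant and $(\tau_k,\rho)$ by another.*

**(c)** *The Lax operators of a solution of the Sato equations satisfy (1.3), and all Lax operators satisfying (1.3) arise in this way. They determine each $S_j$ up to a right factor that is independent of $\mathbf x$ and commutes with the $\Gamma_\alpha$ for $j(\alpha)=j$.*

*Proof.* (a) By (2.3) and Corollary 2.5, (1.1) says that $\tau_0$ and $\tau_k$ are tau functions of points $U\supset U'$ of charges $0$ and $k$. A surjection $\ell:U\to\mathbb C^k$ with kernel $U'$ then exists and is unique up to $GL_k(\mathbb C)$. The vectors (3.1) do not depend on the choice of the $u_a$ or of the extensions of the $\ell_b$. So (a) follows from Proposition 3.1.

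(b) Formula (3.7) shows that $\Psi_a(s)\in\Xi K_s^+[[\mathbf x]]$. By (2.2),
$$
\tau_{k,s}\Psi_a(s)=\sum_\mu(\psi_\mu\rho_a)(\mathbf m,\mathbf x)\,e_\mu .
$$
Each Taylor coefficient of this series is a finite combination of the vectors $v_M(\rho_a)$, which lie in $U$ by (3.2). Applying $\ell_b$ to the series gives $(\psi(\ell_b)\rho_a)(\mathbf m,\mathbf x)=\delta_{ab}\tau_{k,s}$. So (3.7) is the solution of (3.5). By Proposition 3.1, a framed point determines a solution of (1.2) up to the two stated scalings. Proposition 3.2 completes the proof of (b).

(c) The $\Gamma_\alpha$ with equal $j(\alpha)$ commute, so the Sato equations imply (1.3). Conversely, let Lax operators satisfy (1.3). Lemma 2.1 gives wave operators for them, which need not satisfy any evolution equation. By Proposition 3.2 there is a solution of the Sato equations with the same value at $\mathbf x=0$. Its Lax operators satisfy (1.3) and agree with the given ones at $\mathbf x=0$. They coincide by Lemma 2.2.

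If two solutions $S$ and $\tilde S$ have the same Lax operators, then $S_j^{-1}\tilde S_j$ commutes with the $\Gamma_\alpha$ for $j(\alpha)=j$. By (2.1), all its derivatives vanish. ∎

The adjoint wave functions are defined, with $\mathbf m=\mathbf m(ks,ks)$, by
$$
\Psi_b^{*(\alpha)}(s,\mathbf x,z)=\varepsilon_\alpha(\mathbf m)\frac{\sigma_b(\mathbf m+\mathbf e_\alpha,\mathbf x+[z^{-1}]_\alpha)}{\tau_0(\mathbf m,\mathbf x)}z^{-m_\alpha-1}e^{-\xi(\mathbf x^{(\alpha)},z)} .
$$
Dividing (1.2) by its tau factors gives the bilinear identity
$$
\sum_{\alpha=1}^N\operatorname{Res}_z\Psi_a^{(\alpha)}(s,\mathbf x,z)\,\Psi_b^{*(\alpha)}(s',\mathbf x',z)=\delta_{ab}.
$$

**Corollary 3.4.** *The tau pair can be scaled so that $\tau_0=\psi^*(u_k)\cdots\psi^*(u_1)\tau_k$. Then, with signs that do not depend on the solution,*
$$
\det c_0(s)=\pm\frac{\tau_{0,s}}{\tau_{k,s}},\qquad\det\bar c_0(s)=\pm\frac{\tau_{0,s+1}}{\tau_{k,s}}.
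$$

*Proof.* The vector $\psi^*(u_k)\cdots\psi^*(u_1)\tau_k$ has charge $0$ and is annihilated by $U$. It is nonzero, since $\psi(\ell_1)\cdots\psi(\ell_k)$ maps it to $\tau_k$. So the scaling is possible.

We may replace $u_a$ by $\Psi_a(s)$, because the difference lies in $U'[[\mathbf x]]$. Write $\Psi_a(s)=\Xi\kappa_a$ and $f^{\mathbf x}(\mathbf m,\mathbf y)=f(\mathbf m,\mathbf x+\mathbf y)$. Formula (2.2) gives $(\psi^*(\Xi\kappa)f)^{\mathbf x}=\psi^*(\kappa)f^{\mathbf x}$. Therefore
$$
\tau_0^{\mathbf x}=\psi^*(\kappa_k)\cdots\psi^*(\kappa_1)\tau_k^{\mathbf x}.
$$
The $\kappa_a$ are supported in the diagram of $K_s^+$, which has exactly $k$ indices outside the diagram of $K_s$. The entries of the $\kappa_a$ at those indices form $c_0(s)$. Taking the coefficient at the diagram of $K_s$ gives the first formula. The diagram of $K_{s+1}$ gives the second. ∎

**Example 3.5.** Let $(N,k)=(2,1)$. We can take $\rho_1=\tau_0$ and $\sigma_1=\tau_1$. After multiplying $\tau_{0,s}$ and $\tau_{1,s}$ by $(-1)^{s(s+1)/2}$, equation (1.2) becomes equation (1.1) of [13], and (1.3) is the mToda hierarchy defined there.

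**Example 3.6.** Let $N=2$, and let $E_{ab}$ be the $k\times k$ matrix units. Then $\Gamma=\sum_{a<k}E_{a,a+1}+E_{k1}\Lambda$. Hence $B_1^{(1)}=u\Delta$ and $B_1^{(2)}=\bar u\Delta^*$, with the rank one matrices
$$
u(s)=c_0(s)E_{k1}c_0(s+1)^{-1},\qquad\bar u(s)=\bar c_0(s)E_{1k}\bar c_0(s-1)^{-1}.
$$
Put $x=x_1^{(1)}$ and $y=x_1^{(2)}$. The Sato equations give $\partial_yc_0=-\bar uc_0$ and $\partial_x\bar c_0=-u\bar c_0$, so
$$
\partial_yu(s)=u(s)\bar u(s+1)-\bar u(s)u(s),\qquad\partial_x\bar u(s)=\bar u(s)u(s-1)-u(s)\bar u(s). \tag{3.8}
$$
For $k=1$ this is the mToda equation.

**Example 3.7.** Let $p=\bar p=k$. Then $\sum_{\alpha\le k}L_\alpha=S_1\Lambda S_1^{-1}$ and $\sum_{\alpha>k}L_\alpha=S_2\Lambda^{-1}S_2^{-1}$. The flows $\sum_{\alpha\le k}\partial_{x_n^{(\alpha)}}$ and $\sum_{\alpha>k}\partial_{x_n^{(\alpha)}}$ form the mToda hierarchy with matrix coefficients. They contain (3.8) with invertible $u$ and $\bar u$. Thus the tau functions of the $k\times k$ non-abelian mToda hierarchy are those of the $2k$-component $k$-th mKP hierarchy.

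## 4 Anti-Miura and Miura transformations

### 4.1 The Toda hierarchy

Fix a divisor $d$ of $k$. In this subsection triangularity refers to $d\times d$ blocks. *Toda wave operators* are a lower triangular $\mathcal S_1$ with identity diagonal blocks and an upper triangular $\mathcal S_2$ with invertible diagonal blocks. In particular they are wave operators in the sense of Section 2.

Put $\mathcal L_\alpha=\mathcal S_{j(\alpha)}\Gamma_\alpha\mathcal S_{j(\alpha)}^{-1}$. Let $\mathcal B_n^{(\alpha)}$ be the upper triangular part of $\mathcal L_\alpha^n$ if $\alpha\le p$, and its strictly lower triangular part if $\alpha>p$. The *Toda hierarchy* is (2.1) with $C=\mathcal B_n^{(\alpha)}$. For $d=p=\bar p=1$ it is the usual Toda hierarchy, and for $d=p=\bar p$ it is the multi-component one of [17]. For $d=1$ it is the bi-infinite form of the hierarchy in [1].

We drop the labels $\alpha,n$ from $\partial$, $B$ and $\mathcal B$. An *eigenfunction* is a column $q$ with $\partial q=\mathcal Bq$ for all flows. An *adjoint eigenfunction* is a row $r$ with $\partial r=-r\mathcal B$ for all flows.

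**Lemma 4.1.** *Let wave operators satisfy (2.1) with a finite $C$. If $C(\mathbf 1)=0$, then $C=B$. If they are Toda wave operators, then $C=\mathcal B$.*

*Proof.* For $\alpha\le p$ we have $C=\partial S_1\cdot S_1^{-1}+L_\alpha^n=\partial S_2\cdot S_2^{-1}$. Hence $C_{>0}=(L_\alpha^n)_{>0}$ and $C_{<0}=0$, and the condition $C(\mathbf 1)=0$ fixes the remaining term. For Toda wave operators, $\partial S_1\cdot S_1^{-1}$ is strictly lower triangular and $\partial S_2\cdot S_2^{-1}$ is upper triangular, which gives $C=\mathcal B$. For $\alpha>p$, argue in the same way from $C=\partial S_1\cdot S_1^{-1}=\partial S_2\cdot S_2^{-1}+L_\alpha^n$. ∎

Left multiplication of both wave operators by an invertible function $G(s)$ changes $C$ to
$$
GCG^{-1}+\partial G\cdot G^{-1}. \tag{4.1}
$$
For $\alpha\le p$ we have $\Lambda\Gamma_\alpha\Lambda^{-1}=\Gamma_{\alpha'}$ with $\alpha'\equiv\alpha-k\pmod p$. So right multiplication of $S_1$ by $\Lambda^{\pm1}$ permutes the first $p$ families of times cyclically. This relabelling is understood in part (ii) of the propositions below. It is trivial when $p$ divides $k$, and in particular for $N=2$.

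### 4.2 From Toda to mToda

**Proposition 4.2.** *Let $(\mathcal S_1,\mathcal S_2)$ solve the Toda hierarchy. Each of the following pairs solves the Sato equations of the $k$-th mToda hierarchy.*

**(i)** *The pair $S_j=Q^{-1}\mathcal S_j$, where $q_1,\dots,q_k$ are eigenfunctions and $Q(s)=(q_b(ks+a-1))_{a,b}$ is invertible.*

**(ii)** *The pair $S_1=\Delta^{-1}R\,\mathcal S_1\Lambda$, $S_2=-\Delta^{-1}R\,\mathcal S_2$, where $r_1,\dots,r_k$ are adjoint eigenfunctions and $R(s)=(r_a(ks+b-1))_{a,b}$ is invertible. Here $\Delta^{-1}$ is expanded in $\Lambda^{-1}$ for $S_1$ and in $\Lambda$ for $S_2$.*

*Proof.* (i) Put $q=Q(\mathbf 1)=(q_1,\dots,q_k)$. By (4.1), $C=Q^{-1}\mathcal BQ-Q^{-1}\partial Q$. So $C(\mathbf 1)=Q^{-1}(\mathcal Bq-\partial q)=0$, and Lemma 4.1 applies.

(ii) The pair $(R\mathcal S_1,R\mathcal S_2)$ satisfies (2.1) with $C=(R\mathcal B+\partial R)R^{-1}$. The rows of $\mathbf 1^TR$ are the $r_a$, so $\mathbf 1^TC=0$. Hence $C=\Delta\tilde B$ with $\tilde B$ finite. For either expansion, $\Delta^{-1}C\Delta=\tilde B\Delta$, and this operator annihilates $\mathbf 1$. The $S_j$ are wave operators, so Lemma 4.1 applies again. ∎

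### 4.3 From mToda to Toda

**Proposition 4.3.** *Let $(S_1,S_2)$ solve the Sato equations, with tau pair $(\tau_0,\tau_k)$.*

**(i)** *An invertible $Q(s)$ making $(QS_1,QS_2)$ Toda wave operators exists if and only if $\tau_0(\mathbf m(i,i),0)\ne0$ for all $i\in d\mathbb Z$. It is then unique, the pair solves the Toda hierarchy, and the columns of $Q(\mathbf 1)$ are eigenfunctions. With the scaling of Corollary 3.4, $\det Q(s)=\pm\tau_{k,s}/\tau_{0,s}$.*

**(ii)** *An invertible $R(s)$ making $(R^{-1}\Delta S_1\Lambda^{-1},-R^{-1}\Delta S_2)$ Toda wave operators exists if and only if $\tau_k(\mathbf m(i+k,i),0)\neq0$ for all $i\in d\mathbb Z$. It is then unique, the pair solves the Toda hierarchy, and the rows of $\mathbf 1^TR$ are adjoint eigenfunctions.*

*These maps are inverse to those of Proposition 4.2. For $d=k$ both conditions hold automatically, with $Q=c_0(s)^{-1}$ and $R=c_0(s+1)$.*

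*Proof.* (i) We need $c_0^{-1}\bar c_0=(Qc_0)^{-1}(Q\bar c_0)$ to be a Gauss decomposition in $d\times d$ blocks. Such a decomposition exists if and only if the leading principal minors of orders $r=d,2d,\dots,k$ are nonzero at $\mathbf x=0$, and it is then unique.

Set $\mathbf x=0$. The space $U\cap K(ks+r,ks+r)$ lies in $U\cap K_s^+$. It consists of the vectors $\sum y_a\Psi_a(s)$ for which the last $k-r$ entries of $yc_0$ and the first $r$ entries of $y\bar c_0$ vanish. It is therefore zero exactly when the $r$-th minor is nonzero. Corollary 2.5 turns this into the stated condition.

By (4.1) and Lemma 4.1, $(QS_1,QS_2)$ solves the Toda hierarchy with $\mathcal B=(QB+\partial Q)Q^{-1}$. Since $B(\mathbf 1)=0$, we get $\mathcal B(Q(\mathbf 1))=\partial Q(\mathbf 1)$. The determinant formula follows from $\det(Qc_0)=1$ and Corollary 3.4.

(ii) The pair $(\Delta S_1\Lambda^{-1},-\Delta S_2)$ consists of wave operators with diagonal blocks $c_0(s+1)$ and $\bar c_0(s)$. At $\mathbf x=0$ the rows of $(\Delta S_1,\Delta S_2)$ are the vectors $\Psi_a(s+1)-\Psi_a(s)$, which span $U'$. The map $(v^1,v^2)\mapsto(v^1\Lambda^{-1},-v^2)$ sends $K(i+k,i)$ onto $K(i,i)$. So the argument of (i) gives the condition for existence, and uniqueness.

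Write $B=\tilde B\Delta$. The pair above satisfies (2.1) with $C=\Delta\tilde B$. By (4.1) and Lemma 4.1, multiplying it by $R^{-1}$ gives a Toda solution with $\mathcal B=R^{-1}(CR-\partial R)$. As $\mathbf 1^TC=0$, we obtain $(\mathbf 1^TR)\mathcal B=-\partial(\mathbf 1^TR)$.

The last assertions follow from the uniqueness of $Q$ and $R$. ∎

## 5 Tau functions and the single bilinear equation

We now drop the two KP equations from (1.1). Every solution of the remaining equation still comes from one KP tau function, of some intermediate charge. No regularity is assumed.

**Theorem 5.1.** *Nonzero $\tau_0\in F_0$ and $\tau_k\in F_k$ satisfy $\Omega(\tau_k,\tau_0)=0$ if and only if there are an integer $0\le h\le k$, a KP tau function $\tau\in F_h$ and a diagram $M$ with $\tau_M\ne0$ such that*
$$
\tau_0=\sum_{J\subset M,\ |J|=h}r_J\psi_J^*\tau,\qquad\tau_k=\sum_{I\cap M=\varnothing,\ |I|=k-h}q_I\psi_I\tau \tag{5.1}
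$$
*for some constants $r_J$ and $q_I$.*

*Proof.* The equation means that $\operatorname{Sup}\tau_k\subset\operatorname{Ann}\tau_0$. If it holds, Lemma 2.3 shows that $U=\operatorname{Ann}\tau_0$ is a point, whose charge $h$ satisfies $0\le h\le k$. Lemma 2.4 gives (5.1) with $\tau=\tau_U$.

Conversely, let $U$ be the point of $\tau$. Then $V=U\oplus K_M$ by Corollary 2.5. Lemma 2.4 and (5.1) give $\operatorname{Sup}\tau_k\subset U\subset\operatorname{Ann}\tau_0$. ∎

**Corollary 5.2.** *Consider nonzero solutions of $\Omega(\tau_k,\tau_0)=0$.*

1. *If $k=1$, both functions are KP tau functions. If $k\le3$, at least one of them is.*
2. *For every $k\ge2$ there is a regular solution in which $\tau_0$ is a KP tau function and $\tau_k$ is not.*
3. *For every $k\ge4$ there is a regular solution in which neither is a KP tau function.*

*Proof.* Let $U$ be the point of $\tau$ in (5.1). If $h=0$, then $\tau_0$ is a multiple of $\tau$. If $h=1$, then $\tau_0=\psi^*(v)\tau$ with $v\notin U$, and it is annihilated by the point $U+\mathbb Cv$ of charge $0$. So $\tau_0$ is a KP tau function whenever $h\le1$. Similarly, $\tau_k$ is one whenever $k-h\le1$, because $\psi(\ell)\tau$ is annihilated by $U\cap\ker\ell$. This proves part 1.

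For part 2, take a regular tau pair with points $U'\subset U$; one exists by Proposition 3.2. Choose a point $W$ of charge $k-2$ between $U'$ and $U$. Choose $\ell_1,\dots,\ell_4\in V^*$, linearly independent on $W$, with $U'=W\cap\ker\ell_1\cap\ker\ell_2$. Put
$$
f_t=\big(\psi(\ell_1)\psi(\ell_2)+t\,\psi(\ell_3)\psi(\ell_4)\big)\tau_W,\qquad t\in\mathbb C.
$$
Then $f_0$ is a tau function of $U'$. Every $\ell\in V^*$ vanishing on $W$ satisfies $\psi(\ell)f_t=0$. Hence $\operatorname{Sup}f_t\subset W\subset U$, and $\Omega(f_t,\tau_0)=0$. The pair $(\tau_0,f_t)$ is regular for all but countably many $t$.

If $f_t$ were a KP tau function, $\operatorname{Ann}f_t=\operatorname{Sup}f_t$ would have codimension $2$ in $W$. But for $w\in W$,
$$
\psi^*(w)f_t=\psi\big(\ell_1(w)\ell_2-\ell_2(w)\ell_1+t\ell_3(w)\ell_4-t\ell_4(w)\ell_3\big)\tau_W .
$$
By (2.3), $\psi(\ell)\tau_W=0$ only if $\ell$ vanishes on $W$. So for $t\ne0$ the space $\operatorname{Ann}f_t\cap W$ has codimension $4$ in $W$, a contradiction.

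For part 3, since $k\ge4$, we can also choose a point $Y$ of charge $2$ with $W\subset Y\subset U$. Take $v_1,\dots,v_4\in V$, independent modulo $Y$, with $U=Y+\mathbb Cv_1+\mathbb Cv_2$. Put
$$
g_t=\big(\psi^*(v_1)\psi^*(v_2)+t\,\psi^*(v_3)\psi^*(v_4)\big)\tau_Y .
$$
Then $g_0$ is a tau function of $U$, and $\operatorname{Sup}f_t\subset Y\subset\operatorname{Ann}g_t$. So $(g_t,f_t)$ solves the equation, and it is regular for all but countably many $t$.

Let $Y^\perp\subset V^*$ be the space of functionals vanishing on $Y$. If $g_t$ were a KP tau function, $Y$ would have codimension $2$ in $\operatorname{Sup}g_t$. The condition $\psi(\ell)g_t=0$ would then cut out a subspace of codimension at most $2$ in $Y^\perp$. But for $\ell\in Y^\perp$,
$$
\psi(\ell)g_t=\psi^*\big(\ell(v_1)v_2-\ell(v_2)v_1+t\ell(v_3)v_4-t\ell(v_4)v_3\big)\tau_Y .
$$
For $t\ne0$ this vanishes only if $\ell(v_1)=\dots=\ell(v_4)=0$, a condition of codimension $4$. ∎

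**Remark 5.3.** Each summand of $f_t$ forms a tau pair with $\tau_0$, but their sum does not. So for $k\ge2$ no system of equations in $(\tau_0,\tau_k)$ alone that is linear in $\tau_k$ can characterize tau pairs. This is why (1.2) contains the extra functions $\rho_a$ and $\sigma_b$.

## 6 Darboux transformations

A Miura transformation followed by an anti-Miura transformation maps the $k$-th mToda hierarchy to itself.

**Proposition 6.1.** *Let $(S_1,S_2)$ solve the Sato equations, and let the $k\times k$ matrix function $\Theta(s)$ satisfy $\partial\Theta=B(\Theta)$ for all flows.*

**(i)** *If $\Theta$ is invertible, then $(\Theta^{-1}S_1,\Theta^{-1}S_2)$ is a solution. With the scaling of Corollary 3.4, its tau pair has $\tau_0^{[1]}=\tau_0$ and $\tau^{[1]}_{k,s}=\det\Theta(s)\cdot\tau_{k,s}$.*

**(ii)** *If $\Delta(\Theta)$ is invertible, then $(\Delta(\Theta)^{-1}\Delta S_1\Lambda^{-1},-\Delta(\Theta)^{-1}\Delta S_2)$ is a solution.*

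*Proof.* Apply Proposition 4.3 with $d=k$. By the formulas for $\mathcal B$ in its proof, the columns of $c_0(s)^{-1}\Theta$ are eigenfunctions of the first Toda solution. Those of $c_0(s+1)^{-1}\Delta(\Theta)$ are eigenfunctions of the second. Proposition 4.2(i) then gives the two pairs. In case (i) the rows at $\mathbf x=0$ span the same point $U$, and $c_0$ becomes $\Theta^{-1}c_0$. Corollary 3.4 gives the tau functions. ∎

In the opposite order, Proposition 4.2(i) followed by Proposition 4.3(ii) gives the Toda transformation $T=R^{-1}\Delta Q^{-1}$. For $d=1$, the identities
$$
T=\mathcal S_1^{[1]}\Gamma^k\mathcal S_1^{-1}=-\mathcal S_2^{[1]}\mathcal S_2^{-1}
$$
show that $T$ is a monic polynomial of degree $k$ in $\Gamma$. It annihilates $q_1,\dots,q_k$. The classical $k$-fold Darboux transformation thus factors through a single solution of the $k$-th mToda hierarchy.

## References

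[1] Álvarez-Fernández C., Fidalgo Prieto U., Mañas M., Multiple orthogonal polynomials of mixed type: Gauss–Borel factorization and the multi-component 2D Toda hierarchy, *Adv. Math.* **227** (2011), 1451–1525, arXiv:1004.3916.

[2] Baur K., Cartan components and decomposable tensors, *Transform. Groups* **8** (2003), 309–319.

[3] Bogdanov L.V., Konopelchenko B.G., Analytic-bilinear approach to integrable hierarchies. II. Multicomponent KP and 2D Toda lattice hierarchies, arXiv:solv-int/9705009.

[4] Dickey L.A., Modified KP and discrete KP, *Lett. Math. Phys.* **48** (1999), 277–289.

[5] Guan W., Wang S., Zhang B., Cheng J., The transformations of the mToda hierarchy in tau functions, arXiv:2608.24185.

[6] Helminck G.F., van de Leur J.W., Geometric Bäcklund–Darboux transformations for the KP hierarchy, arXiv:solv-int/9806009.

[7] Hirota R., *The direct method in soliton theory*, Cambridge University Press, Cambridge, 2004.

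[8] Jimbo M., Miwa T., Solitons and infinite-dimensional Lie algebras, *Publ. Res. Inst. Math. Sci.* **19** (1983), 943–1001.

[9] Kac V.G., van de Leur J.W., The $n$-component KP hierarchy and representation theory, *J. Math. Phys.* **44** (2003), 3245–3293.

[10] Kac V.G., van de Leur J.W., Equivalence of formulations of the MKP hierarchy and its polynomial tau-functions, *Jpn. J. Math.* **13** (2018), 235–271.

[11] Oevel W., Rogers C., Gauge transformations and reciprocal links in 2+1 dimensions, *Rev. Math. Phys.* **5** (1993), 299–330.

[12] Prokofev V., Zabrodin A., Bilinear formalism for Schwarzian KP and Harry Dym hierarchies, arXiv:2605.00235.

[13] Rui W., Guan W., Yang Y., Cheng J., The modified Toda hierarchy, *SIGMA* **20** (2024), 110, arXiv:2408.09450.

[14] Sato M., Soliton equations as dynamical systems on infinite dimensional Grassmann manifolds, *RIMS Kôkyûroku* **439** (1981), 30–46.

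[15] Takebe T., Teo L.-P., Coupled modified KP hierarchy and its dispersionless limit, arXiv:nlin/0608039.

[16] Takebe T., Zabrodin A., Multi-component Toda lattice hierarchy, arXiv:2412.20122.

[17] Ueno K., Takasaki K., Toda lattice hierarchy, *Adv. Stud. Pure Math.* **4** (1984), 1–95.

[18] van de Leur J.W., The vector $k$-constrained KP hierarchy and Sato's Grassmannian, arXiv:q-alg/9609001.

[19] Wang J., Guan W., Chen M., Cheng J., One reduction of the modified Toda hierarchy, arXiv:2507.18271.

[20] Yang Y., Cheng J., Bilinear equations in Darboux transformations by boson–fermion correspondence, *Phys. D* **433** (2022), 133198.

[21] Zabrodin A., On matrix modified KP hierarchy, arXiv:1802.02797.

[22] Bi-Hamiltonian structures of the modified Toda hierarchy: bigraded reductions and logarithmic flows, arXiv:2612.10913.
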